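\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}{Lemma}[section]

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\E{\mathcal{E}}

\begin{document}

\title{Maps of projective spaces and spheres that preserve a single angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $\alpha\in\left(0,\tfrac{\pi}{2}\right)$, and let $\phi$ be a self-map of the projective space $P(\K^n)$, $\K\in\{\R,\C\}$, $n\geq3$, which sends every pair of lines at angle $\alpha$ to a pair of lines at angle $\alpha$.
By theorems of Geh\'er and Geh\'er--Mori, $\phi$ is a Wigner symmetry if it is bijective and its inverse has the same property.
We remove both of these hypotheses, and assume no regularity in their place.
In the real case we do so for every $\alpha$ when $n\geq4$, and for all but one $\alpha$ when $n=3$.
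In the complex case we do so for every $\alpha$ when $n\geq53$, and for every $n$ when $\alpha\leq\tfrac{\pi}{4}$.
In the remaining cases the conclusion holds for measurable maps.
In particular, a conjecture of Mainkar and Schmidt is true for real and complex projective spaces.
We also extend Everling's theorem on spheres to all obtuse angles, except for the tetrahedral angle on the two-dimensional sphere.
The main tool is a dichotomy: either every map preserving $\alpha$ is an isometry, or some such map has a finite equiangular range.
\end{abstract}

\maketitle

\section{Introduction}

Isometries can often be recognized from a very small part of their definition.
The model result is the theorem of Beckman and Quarles \cite{BQ}: if $n\geq2$ and a map $\R^n\to\R^n$ sends points at distance one to points at distance one, then it is an isometry.
The map is not assumed to be injective, surjective or measurable, and points at other distances are a priori allowed to be sent to points at distance one.
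Our purpose is to prove a theorem of this kind for the space of pure states of a finite-dimensional quantum system.

Let $\K\in\{\R,\C\}$, let $P(\K^n)$ be the set of lines (one-dimensional subspaces) of $\K^n$, and write $[x]$ for the line spanned by $x\neq0$.
For unit vectors $x,y$ we put
$$
\measuredangle([x],[y])=\arccos|\langle x,y\rangle|\in\left[0,\tfrac{\pi}{2}\right].
$$
This is a metric, and its squared cosine is the transition probability.
By Wigner's theorem \cite{W}, its bijective isometries are the maps $[x]\mapsto[Ux]$, where $U$ is orthogonal if $\K=\R$, and unitary or antiunitary if $\K=\C$.
These maps are called Wigner symmetries.

Uhlhorn \cite{U} showed that in dimension at least three a bijection is a Wigner symmetry as soon as it preserves the angle $\tfrac{\pi}{2}$ in both directions.
The same question for an angle $\alpha<\tfrac{\pi}{2}$ was studied by Li, Plevnik and \v Semrl \cite{LPS}.
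Geh\'er \cite{G} answered it for real spaces, for $\C^2$, and for complex spaces with $\alpha\leq\tfrac{\pi}{4}$, and Geh\'er and Mori \cite{GM} settled the remaining angles in complex Hilbert spaces.
The results of \cite{G,GM} include infinite-dimensional spaces, but they concern bijections which preserve $\alpha$ in both directions.

Much less has been known under the hypothesis of Beckman and Quarles.
Everling \cite{E} treated spheres and angles at most $\tfrac{\pi}{2}$.
Pankov and Vetterlein \cite{PV} proved that every orthogonality preserving self-map of $P(\C^n)$, $n\geq3$, is a Wigner symmetry.
Mainkar and Schmidt \cite{MS} conjectured that a self-map of a complete Riemannian manifold of dimension at least two is an isometry if it preserves one distance smaller than the convexity radius.
For projective spaces this means $\alpha<\tfrac{\pi}{4}$.
Their theorem on two-point homogeneous spaces gives the conclusion for $\alpha<\tfrac{\pi}{6}$, provided that the map is surjective or continuous and preserves $\alpha$ in both directions.

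The proofs in \cite{G,GM,MS} use that intersections of metric spheres are mapped \emph{onto} sets of the same kind.
This is not available to us, since our maps might even have finite range.
Instead, we study the semigroup of all maps preserving $\alpha$.
We show that it is a group unless the graph of the angle $\alpha$ has chromatic number equal to its clique number, and then we exclude this possibility.
The first step is inspired by the theorem of Cameron and Kazanidis \cite{CK} that a finite nonedge-transitive graph either is a core or has a complete core.
Our graphs are infinite and have a continuum of orbits of non-edges, so a different proof is needed.

The paper is organized as follows.
Section \ref{main_sec} contains the statements, together with the cases which we leave open.
The dichotomy is proved in Section \ref{col_sec}.
We apply it to spheres in Section \ref{sphere_sec}, by means of a continuity lemma of Gleason type, and to projective spaces in Section \ref{proj_sec}.

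\section{Statements of the main results}\label{main_sec}

The unit sphere $S^{n-1}$ of $\R^n$ carries the metric $\sphericalangle(x,y)=\arccos\langle x,y\rangle$.
If $d$ denotes $\measuredangle$ or $\sphericalangle$, then we say that a map $\phi$ \emph{preserves the angle $\alpha$} if
$$
d(x,y)=\alpha\;\Longrightarrow\;d(\phi(x),\phi(y))=\alpha .
$$
Only this one implication is meant throughout the paper.
We begin with real projective spaces.

\begin{theorem}\label{real}
Let $n\geq3$ and $\alpha\in\left(0,\tfrac{\pi}{2}\right)$.
If $n=3$, assume that $\cos\alpha\neq\tfrac{1}{\sqrt5}$.
Then every map $\phi\colon P(\R^n)\to P(\R^n)$ which preserves the angle $\alpha$ is a Wigner symmetry.
\end{theorem}

The next statement is Everling's theorem if $\alpha$ is acute, so its content lies in the obtuse angles.
The right angle has to be left out, because changing the signs of arbitrarily chosen vectors preserves it.

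\begin{theorem}\label{sphere}
Let $n\geq3$ and $\alpha\in(0,\pi)$, $\alpha\neq\tfrac{\pi}{2}$.
If $n=3$, assume that $\cos\alpha\neq-\tfrac13$.
Then every map $\phi\colon S^{n-1}\to S^{n-1}$ which preserves the angle $\alpha$ is the restriction of an orthogonal operator.
\end{theorem}

For qubits this has the following consequence.

\begin{theorem}\label{qubit}
Let $\alpha\in\left(0,\tfrac{\pi}{2}\right)$ with $\cos^2\alpha\notin\left\{\tfrac12,\tfrac13\right\}$.
Then every map $\phi\colon P(\C^2)\to P(\C^2)$ which preserves the angle $\alpha$ is a Wigner symmetry.
\end{theorem}

Our result on higher-dimensional complex spaces reads as follows.

\begin{theorem}\label{complex}
Let $n\geq3$ and $\alpha\in\left(0,\tfrac{\pi}{2}\right)$.
Assume that $n\geq53$, or $\alpha\leq\tfrac{\pi}{4}$, or $\cos\alpha<\tfrac1n$.
Then every map $\phi\colon P(\C^n)\to P(\C^n)$ which preserves the angle $\alpha$ is a Wigner symmetry.
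\end{theorem}

Theorems \ref{real}, \ref{qubit} and \ref{complex} contain the conjecture of \cite{MS} for all real and complex projective spaces.
Finite dimensionality is essential.
Indeed, an infinite-dimensional Hilbert space $H$ can be identified with $\K\oplus(H\otimes\overline H)$.
With $a=\frac{\cos\alpha}{1+\cos\alpha}$, the map $[x]\mapsto[\sqrt a\oplus\sqrt{1-a}\;x\otimes\overline x]$ $(\|x\|=1)$ then preserves $\alpha$, but not orthogonality.

The last two theorems have no exceptional cases.
They concern the following setting:
\begin{equation}\label{setting}
\begin{gathered}
n\geq3,\ \text{and either } X=P(\K^n),\ \alpha\in\left(0,\tfrac{\pi}{2}\right),\\
\text{or } X=S^{n-1},\ \alpha\in(0,\pi)\setminus\left\{\tfrac{\pi}{2}\right\}.
\end{gathered}
\end{equation}
Let $\Gamma_\alpha$ be the graph on $X$ in which two points are adjacent if their angle is $\alpha$.
A \emph{clique} is a set of pairwise adjacent points, that is, an equiangular set.
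A \emph{colouring} is an arbitrary function on $X$ which takes different values at adjacent points.
Let $\omega$ be the largest size of a clique and $\chi$ the least number of values of a colouring.
Since $X$ is compact, we have $\omega\leq\chi<\infty$.

\begin{theorem}\label{dich}
Assume \eqref{setting}.
Then every map $X\to X$ which preserves the angle $\alpha$ is a bijective isometry if and only if $\chi>\omega$.
\end{theorem}

\begin{theorem}\label{meas}
Assume \eqref{setting}.
Then every Lebesgue measurable map $X\to X$ which preserves the angle $\alpha$ is a bijective isometry.
\end{theorem}

We do not know whether measurability can be dropped in the following cases:
\begin{itemize}
\item the icosahedral angle $\arccos\tfrac1{\sqrt5}$ in $P(\R^3)$;
\item the tetrahedral angle $\arccos\left(-\tfrac13\right)$ in $S^2$, which corresponds to $\cos^2\alpha=\tfrac13$ in $P(\C^2)$;
\item $P(\C^n)$ with $3\leq n\leq52$ and $\tfrac1n\leq\cos\alpha<\tfrac1{\sqrt2}$.
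\end{itemize}
By Theorem \ref{dich}, each of these is equivalent to a colouring problem.

The theorems on bijections are used in our proof, in the following form.

\begin{thmA}[Geh\'er \cite{G}, Geh\'er--Mori \cite{GM}]
Assume \eqref{setting}.
If $\phi\colon X\to X$ is a bijection and both $\phi$ and $\phi^{-1}$ preserve the angle $\alpha$, then $\phi$ is a Wigner symmetry if $X=P(\K^n)$, and the restriction of an orthogonal operator if $X=S^{n-1}$.
\end{thmA}

\section{Symmetries and colourings}\label{col_sec}

This section is devoted to Theorem \ref{dich}, and \eqref{setting} is assumed throughout.
From now on we write $c=\cos\alpha$ and $s=\sin\alpha$.
We denote the metric of $X$ by $d$ and its diameter by $D\in\{\tfrac{\pi}{2},\pi\}$, and $x\sim y$ means $d(x,y)=\alpha$.
Let $G$ be the group $O(n)$ in the real cases and $U(n)$ in the complex case.
It acts transitively on the ordered pairs of points at any given distance.

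For $a,b\in[0,D]$ we define
$$
J(a,b)=\begin{cases}
\left[\,|a-b|,\ \min\left(a+b,\tfrac{\pi}{2}\right)\right] & \text{if } X=P(\K^n),\\
\left[\,|a-b|,\ \min(a+b,2\pi-a-b)\right] & \text{if } X=S^{n-1}.
\end{cases}
$$
This interval has positive length unless $a$ or $b$ belongs to $\{0,\pi\}$.

\begin{lem}\label{triangle}
\begin{itemize}
\item[(i)] For $x,y\in X$, there is a point $z$ with $d(z,x)=a$ and $d(z,y)=b$ if and only if $d(x,y)\in J(a,b)$.
In particular, the relation $r\in J(a,b)$ is symmetric in $a,b,r$.
\item[(ii)] If $0<t\leq D$ and $t\neq\pi$, then $\Gamma_t$ is connected and not bipartite.
\end{itemize}
\end{lem}

\begin{proof}
The points at distances $a$ and $b$ from the point represented by a unit vector $e$ are represented by $\cos a\cdot e+\sin a\cdot w$ and $\cos b\cdot e+\sin b\cdot w'$, with unit vectors $w,w'\perp e$.
Their inner product is $\cos a\cos b+\sin a\sin b\,\langle w,w'\rangle$, and as $n\geq3$, the number $\langle w,w'\rangle$ runs through the closed unit ball of $\K$.
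Together with the transitivity of $G$ this gives (i).
By (i), any two sufficiently close points have a common neighbour in $\Gamma_t$.
Hence any two points are joined by a walk of even length, which gives (ii).
\end{proof}

Let $\E$ be the set of all maps $X\to X$ which preserve the angle $\alpha$.
It is a semigroup under composition, and it contains the maps induced by $G$.
The next lemma provides a substitute for the core of a finite graph.

\begin{lem}\label{core}
There is a map $u\in\E$ with $u\circ u=u$ such that, with the notation
$$
C=u(X),\qquad T=\{d(p,p')\colon p,p'\in C\}\setminus\{0,\alpha\},
$$
the following hold.
\begin{itemize}
\item[(i)] For every $\phi\in\E$ there is a $\psi\in\E$ such that $\psi\circ\phi$ is the identity on $C$.
Hence $\phi$ is injective on $C$, and sends non-adjacent points of $C$ to non-adjacent points.
\item[(ii)] If $p,p'\in C$ are different and non-adjacent, then $d(p,p')\in J(\alpha,t)$ for some $t\in T$.
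\item[(iii)] If $x,y\in X$ and $d(x,y)\in J(\alpha,t)$ for some $t\in T$, then $u(x)\neq u(y)$.
\end{itemize}
\end{lem}

\begin{proof}
The set $\E$ is closed in the compact space $X^X$, and $\phi\mapsto\phi\circ\theta$ is continuous for every fixed $\theta$.
By Zorn's lemma there is a minimal non-empty closed set $\mathcal L\subseteq\E$ with $\E\circ\mathcal L\subseteq\mathcal L$.
The Ellis--Numakura lemma \cite{El} states that a non-empty compact Hausdorff semigroup whose right translations are continuous contains an idempotent.
Let $u$ be an idempotent of $\mathcal L$.
Note that $u$ fixes every point of $C$.

(i): The set $\E\circ\phi\circ u$ is a closed left ideal contained in $\mathcal L$.
So it equals $\mathcal L$, and $\psi\circ\phi\circ u=u$ for some $\psi\in\E$.

(ii): Suppose that every neighbour of $p$ in $C$ is adjacent to $p'$.
Replacing the value $p$ by $p'$ wherever $u$ takes it, we get an element of $\E$ which is not injective on $C$, contrary to (i).
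So there is a $q\in C$ with $q\sim p$ and $q\not\sim p'$.
As $p\not\sim p'$, we have $q\neq p'$.
Thus $t=d(q,p')$ belongs to $T$, and Lemma \ref{triangle} applies.

(iii): Choose $z$ with $z\sim x$ and $d(z,y)=t$.
There are $p,p'\in C$ and $g\in G$ with $gp=z$ and $gp'=y$.
Applying (i) to $u\circ g$, we get $u(z)\not\sim u(y)$, whereas $u(z)\sim u(x)$.
\end{proof}

We fix $u$, $C$ and $T$ for the rest of the section.

\begin{lem}\label{infinite}
If $C$ is infinite, then $C=X$.
\end{lem}

\begin{proof}
By compactness, $C$ contains pairs of points at arbitrarily small positive distances.
Hence, by Lemma \ref{core}(ii), $T$ contains numbers arbitrarily close to $\alpha$.
Write $J(\alpha,\alpha)=[0,\rho]$.
The endpoints of $J(\alpha,t)$ are continuous in $t$, so Lemma \ref{core}(iii) gives
\begin{equation}\label{locinj}
0<d(x,y)<\rho\;\Longrightarrow\;u(x)\neq u(y).
\end{equation}

We claim that $\rho\in J(\alpha,t)$ for some $t\in T$, so that \eqref{locinj} extends to $d(x,y)=\rho$.
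If $X$ is a projective space and $\alpha>\tfrac{\pi}{4}$, then $\rho=\tfrac{\pi}{2}$, and any $t\in T$ close enough to $\alpha$ will do.
In the other cases $\rho=\min(2\alpha,2\pi-2\alpha)$.
Take $p,p'\in C$ with $0<\varepsilon:=d(p,p')<\min(\rho,\tfrac{\pi}{2})$.
Represent them by unit vectors, choose a unit vector $w$ orthogonal to both, and let $q_\pm$ be the points represented by $cp\pm sw$.
The formula in the proof of Lemma \ref{triangle} shows that $q_-$ is the only neighbour of $p$ at distance $\rho$ from $q_+$, and that all the other neighbours are closer to $q_+$.
Now $u(q_+)$ is a neighbour of $u(p)=p$, and it has the same image under $u$ as $q_+$.
By \eqref{locinj} we get $u(q_+)\in\{q_+,q_-\}$.
Hence
$$
t:=d(u(q_+),p')=\arccos(c\cos\varepsilon)
$$
lies strictly between $\alpha$ and $\tfrac{\pi}{2}$, and belongs to $T$.
The right endpoint of $J(\alpha,t)$ is therefore at least $\rho$, and the left one is $|t-\alpha|\leq\varepsilon<\rho$.
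This proves the claim.

Finally, let $p\in C$ and $q\sim p$ be arbitrary.
Both $q$ and $u(q)$ are neighbours of $p$, so $d(q,u(q))\leq\rho$.
They have the same image under $u$, so $q=u(q)\in C$.
Since $\Gamma_\alpha$ is connected, we conclude that $C=X$.
\end{proof}

For finite $C$ we need some standard facts on spherical harmonics (see \cite{Ga,He}).
Let $\mu$ be the invariant probability measure on $X$, and $dg$ the Haar probability measure on $G$.
The real space $L^2(X,\mu)$ is an orthogonal sum of finite-dimensional spaces $H_k$ $(k\geq0)$ of continuous functions, where $H_0$ consists of the constants.
On the sphere the elements of $H_k$ have the parity of $k$.
There are continuous maps $\iota_k\colon X\to H_k$ and functions $Z_k$ with $Z_k(0)=1$ such that $\langle\iota_k(x),\iota_k(y)\rangle=Z_k(d(x,y))$, and
\begin{equation}\label{expansion}
\int_G\langle h(gx),h(gy)\rangle\,dg=\sum_{k\geq0}Z_k(d(x,y))\,\|h_k\|^2 .
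\end{equation}
Here $h$ is any square integrable function on $X$ with values in a Euclidean space, and $h_k$ is its coordinatewise projection onto $H_k$.
In terms of Jacobi polynomials we have $Z_k(t)=P_k^{(a,b)}(\xi)/P_k^{(a,b)}(1)$, where $(a,b,\xi)$ equals
$$
\left(\tfrac{n-3}{2},\tfrac{n-3}{2},\cos t\right),\qquad\left(\tfrac{n-3}{2},-\tfrac12,\cos2t\right),\qquad(n-2,0,\cos2t)
$$
for $S^{n-1}$, $P(\R^n)$ and $P(\C^n)$, respectively.
The modulus of $P_k^{(a,b)}(\xi)$ is of order $k^a$ at $\xi=1$, of order $k^b$ at $\xi=-1$, and $O(k^{-1/2})$ at each $\xi\in(-1,1)$ (see \cite[Section 4.1 and Theorem 8.21.8]{Sz}).
Consequently,
\begin{equation}\label{decay}
\lim_{k\to\infty}Z_k(t)=0\qquad(0<t\leq D,\ t\neq\pi),
\end{equation}
while on the sphere $Z_k(\pi)=(-1)^k$.

\begin{lem}\label{finite}
If $C$ is finite, then it is a clique.
\end{lem}

\begin{proof}
Since $u$ maps $X$ onto $C$ and preserves adjacency, the graph induced on $C$ is connected and not bipartite.
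In particular, $N:=\#C\geq3$.
Suppose that $C$ is not a clique.

\smallskip

\textbf{Step 1:} every positive distance $r$ between points of $C$ lies in $J(\alpha,t)$ for some $t\in T\setminus\{\pi\}$.
First we find such a $t$ in $T$.
For $r\neq\alpha$ this is Lemma \ref{core}(ii).
For $r=\alpha$ we use that a connected graph which is not complete contains a path $q_1\sim q\sim q_2$ with different and non-adjacent ends, and we take $t=d(q_1,q_2)$.

Assume that the number we have found is $t=\pi$.
Then $X$ is a sphere, $r=\pi-\alpha$, and $C$ contains a pair $\pm v$.
Suppose that there is a path $v\sim q\sim v'$ in $C$ with $v'\neq v$ and $v'\not\sim-v$.
We have $d(q,-v)=r\neq\alpha$, hence $v'\neq-v$.
So $t'=d(v',-v)$ belongs to $T\setminus\{\pi\}$, and the triple $q,-v,v'$ shows that $r\in J(\alpha,t')$.
The same argument applies with $v$ and $-v$ interchanged.
If neither kind of path exists, consider the disjoint sets
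$$
\{v\}\cup\{p\in C\colon p\sim-v\}\quad\text{and}\quad\{-v\}\cup\{p\in C\colon p\sim v\}.
$$
All neighbours in $C$ of a point of either set lie in the other one.
Being connected, $C$ is then bipartite, a contradiction.

\smallskip

\textbf{Step 2:} a measurable function.
Fix $p_0\in C$, let $A=u^{-1}(\{p_0\})$, and let $f$ be the indicator function of the closure of $A$.
By Lemma \ref{core}(i), the map $u\circ g$ permutes $C$ for every $g\in G$.
Thus $gC$ meets $A$, and $\sum_{p\in C}f(gp)\geq1$.

By \eqref{expansion}, the integral $\int_Gf(gx)f(gy)\,dg$ is a continuous function of $d(x,y)$.
Let $t\in T\setminus\{\pi\}$.
By Lemma \ref{core}(iii), the distance of two points of the closure of $A$ is never an interior point of $J(\alpha,t)$.
Hence the integral vanishes on the interior of this interval, and by continuity on the whole interval.
By Step 1 we obtain $f(gp)f(gp')=0$ for almost every $g$, whenever $p,p'\in C$ are different.
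Therefore $\sum_{p\in C}f(gp)=1$ for almost every $g$.

\smallskip

\textbf{Step 3:} the contradiction.
Put $h=2f$ if $X$ is a projective space, and $h(x)=f(x)+f(-x)$ if $X$ is a sphere.
Then $\sum_{p\in C}h(gp)=2$ for almost every $g$, so the mean value of $h$ is $2/N$.
From \eqref{expansion} we get
$$
0=\int_G\Big(\sum_{p\in C}h(gp)-2\Big)^2dg=\sum_{k\geq1}\|h_k\|^2\sum_{p,p'\in C}Z_k(d(p,p')).
$$
The inner sum equals $\|\sum_p\iota_k(p)\|^2\geq0$.
By \eqref{decay} it is positive for all large $k$ in the projective case, and for all large even $k$ on the sphere, where $h_k=0$ for odd $k$.
So only finitely many $h_k$ are non-zero, and $h$ agrees almost everywhere with a continuous function.
This function is integer-valued, hence constant.
Thus $2/N$ is an integer, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
If $\chi=\omega$, then we may use the points of a largest clique as colours.
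The resulting colouring is an element of $\E$ with finite range.

Assume that $\chi>\omega$.
If $C$ were a clique, then $u$ would be a colouring with at most $\omega$ values.
So Lemmas \ref{finite} and \ref{infinite} give $C=X$.
By Lemma \ref{core}(i), every element of $\E$ has a left inverse in $\E$, and therefore $\E$ is a group.
Now Theorem A applies to each of its elements.
\end{proof}

We shall mostly use Theorem \ref{dich} through the following observation.
Suppose that $\chi=\omega$, let $Q$ be a clique of size $\omega$, and let $f$ be the indicator function of one colour in a colouring with $\omega$ values.
Every colour occurs exactly once on each of the cliques $gQ$, so
\begin{equation}\label{frame}
\sum_{x\in Q}f(gx)=1\qquad(g\in G).
\end{equation}
As $\omega\geq2$, the function $f\colon X\to\{0,1\}$ is not constant, and hence not continuous.

\section{Symmetries of spheres}\label{sphere_sec}

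In order to prove Theorem \ref{sphere}, we show that equations like \eqref{frame} force continuity.
This is analogous to the continuity of bounded frame functions in Gleason's theorem \cite{Gl}, which corresponds to an orthonormal basis $Q$.
We average over a circle group, and then use the classical method of eliminating unknown functions by finite differences.
No measurability is assumed.

\begin{lem}\label{hyperplane}
Let $n\geq4$ and $N\geq2$.
Let $y_1,\dots,y_N$ be unit vectors in an $(n-1)$-dimensional subspace $L$ of $\R^n$ such that $y_1\neq\pm y_j$ for $j\geq2$, and let $a_1,\dots,a_N\in\R$ with $a_1\neq0$.
If $f\colon S^{n-1}\to\R$ is bounded and $\sum_ja_jf(gy_j)$ does not depend on $g\in O(n)$, then $f$ is continuous.
\end{lem}

\begin{proof}
For a two-dimensional subspace $\Pi\subset L$ write $y_j=y_j'+y_j''$, where $y_j'\in\Pi$ and $y_j''\in L\ominus\Pi$.
We fix $\Pi$ so that $y_1''\neq0$, and $y_1',y_j'$ are linearly independent for each $j\geq2$.
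This is possible since $\dim L\geq3$, so that each of these conditions excludes only a proper algebraic subset of the Grassmannian.
Put $r=\|y_1'\|\in(0,1)$.

Let $V$ be any $(n-2)$-dimensional subspace of $\R^n$, let $P$ be the orthogonal projection onto $V$, and let $B$ be the closed unit ball of $V$.
The rotations $\tau$ which fix $V$ pointwise form an abelian group, so there is an invariant mean on the space of all bounded real functions on this group.
For a unit vector $x$, the mean of $\tau\mapsto f(\tau x)$ depends only on $Px$, and we denote it by $F(Px)$.
The function $F\colon B\to\R$ is bounded by $\sup|f|$, it agrees with $f$ on the unit sphere of $V$, and $\sum_ja_jF(Pgy_j)$ does not depend on $g$.

Consider a chord $\{z+te\colon|t|\leq r\}$ of $B$ of length $2r$, where $\|e\|=1$, $z\perp e$ and $\|z\|=\sqrt{1-r^2}=\|y_1''\|$.
Choose a linear isometry $W$ of $L\ominus\Pi$ onto $V\ominus[e]$ with $Wy_1''=z$, and a unit vector $\nu\perp L$.
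For every $v\in\Pi$ with $\|v\|\leq1$ we can extend $W$ to some $g\in O(n)$ which sends $v+\sqrt{1-\|v\|^2}\,\nu$ to $e$.
Then $Pgy_j=Wy_j''+\langle v,y_j'\rangle e$.
With the notation $F_j(t)=a_jF(Wy_j''+te)$ we conclude that
\begin{equation}\label{ridge}
\sum_{j=1}^NF_j(\langle v,y_j'\rangle)\quad\text{is constant on the closed unit disc of }\Pi.
\end{equation}

For $j\geq2$ choose $h_j\in\Pi$ with $\langle h_j,y_j'\rangle=0$ and $\langle h_j,y_1'\rangle=1$.
For $S\subseteq\{2,\dots,N\}$ put $h_S=\sum_{j\in S}h_j$.
If $t\in[\tfrac r2,r]$ and $\delta>0$, then
$$
\left\|tr^{-2}y_1'-\delta h_S\right\|^2\leq1-\frac{\delta\,\#S}{r}+\delta^2\|h_S\|^2,
$$
and this is at most $1$ for all $S$ once $\delta$ is small enough.
We evaluate \eqref{ridge} at these points, and add the results with the signs $(-1)^{\#S}$.
The constant and the terms with $j\geq2$ cancel, and there remains
$$
\sum_{i=0}^{N-1}(-1)^i\binom{N-1}{i}F_1(t-i\delta)=0\qquad\left(\tfrac r2\leq t\leq r\right).
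$$
Hence there is a polynomial $q$ of degree less than $N$ such that $q(i)=F_1(r-i\delta)$ for all integers $0\leq i\leq\frac{r}{2\delta}$.
Let $\ell=\lfloor\frac{r}{2N\delta}\rfloor$, which is positive for small $\delta$.
The polynomial $\xi\mapsto q(\ell\xi)$ is bounded by $|a_1|\sup|f|$ at $\xi=0,1,\dots,N$.
By Lagrange interpolation its derivative is bounded on $[0,1]$ in terms of $N$ and this number, so $|q(1)-q(0)|=O(1/\ell)$.
We have obtained constants $K,\delta_0>0$, independent of $V$ and of the chord, such that
\begin{equation}\label{endpoint}
|F(z+(r-\delta)e)-f(z+re)|\leq K\delta\qquad(0<\delta\leq\delta_0).
\end{equation}

Finally, let $x,x'$ be unit vectors at a small angle $2\varepsilon>0$.
As $n-2\geq2$, we may choose $V$ to contain them.
In the unit disc of their span draw the chord of length $2r$ which starts at $x$ and whose shorter arc contains $x'$, and also its mirror image, which starts at $x'$.
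These chords meet in a point at Euclidean distance $\delta=\sin\varepsilon/\cos(\arcsin r-\varepsilon)$ from both $x$ and $x'$.
Since $r<1$, we have $\delta\to0$ as $\varepsilon\to0$, and \eqref{endpoint} gives $|f(x)-f(x')|\leq2K\delta$.
\end{proof}

In the next lemma the vectors may span the whole space.

\begin{lem}\label{simplex}
Let $n\geq4$ and $m\geq2$, and let $x_1,\dots,x_m\in S^{n-1}$ be such that the inner products $\langle x_i,x_j\rangle$ $(i\neq j)$ have a common value in $(-1,1)$.
If $f\colon S^{n-1}\to\R$ is bounded and $\sum_jf(gx_j)$ does not depend on $g\in O(n)$, then $f$ is continuous.
\end{lem}

\begin{proof}
For $m=2$ this is a special case of Lemma \ref{hyperplane}.
For $m\geq3$, let $R$ rotate the plane spanned by $x_1-x_2$ and $x_1-x_3$ through a small non-zero angle, and fix its orthogonal complement.
Then $Rx_j=x_j$ for $j>3$, and so
$$
\sum_{j=1}^3f(gRx_j)-\sum_{j=1}^3f(gx_j)=0\qquad(g\in O(n)).
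$$
The six vectors occurring here lie in the span of $x_1,x_2,x_3$.
Since $Rx_1$ is close to $x_1$ but different from it, it is parallel to none of the other five.
Lemma \ref{hyperplane} applies.
\end{proof}

For $n=3$ we use a theorem of Cherkashin and Voronov \cite{CV}, which completed earlier work of Simmons.
In our notation it states that
\begin{equation}\label{CV}
\text{the graph }\Gamma_\alpha\text{ on }S^2\text{ satisfies }\chi\geq4\text{ for every }\alpha\in(0,\pi).
\end{equation}

\begin{proof}[Proof of Theorem \ref{sphere}]
By Theorem \ref{dich} we have to show that $\chi>\omega$.
If $n\geq4$ and $\chi=\omega$, then Lemma \ref{simplex} shows that the function $f$ in \eqref{frame} is continuous, which is false.
Let $n=3$.
The Gram determinant of a four-element clique would be $(1-c)^3(1+3c)\neq0$, which is impossible in $\R^3$.
Hence $\omega\leq3$, and \eqref{CV} finishes the proof.
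\end{proof}

\section{Symmetries of projective spaces}\label{proj_sec}

Here we prove Theorems \ref{qubit}, \ref{real}, \ref{complex} and \ref{meas}, in this order.

\begin{proof}[Proof of Theorem \ref{qubit}]
The Bloch representation is a bijection of $P(\C^2)$ onto $S^2$ which doubles all angles (see \cite[Section 4]{G}).
It turns $\phi$ into a self-map of $S^2$ preserving the angle $2\alpha$, and $\cos2\alpha\notin\{0,-\tfrac13\}$.
By Theorem \ref{sphere}, $\phi$ is a bijective isometry, that is, a Wigner symmetry.
\end{proof}

The largest size of an equiangular set of lines is unknown in general.
The following argument does not need it.

\begin{proof}[Proof of Theorem \ref{real}]
In view of Theorem \ref{dich}, we suppose that $\chi=\omega$ and derive a contradiction.
We represent a largest clique by a set $Q$ of unit vectors, whose mutual inner products are $\pm c$ and whose signs we are free to change.
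We regard the function $f$ in \eqref{frame} as an even, discontinuous function on $S^{n-1}$.
Call three vectors of $Q$ a \emph{positive triple} if their signs can be chosen so that all three inner products equal $c$.

\smallskip

\textbf{Case 1:} when $n\geq4$ and there is no positive triple.
Fix $x_1\in Q$, and choose the signs so that $\langle x_1,x\rangle=-c$ for all other $x\in Q$.
If two of these other vectors had inner product $c$, they would form a positive triple with $-x_1$.
So all inner products equal $-c$, and $f$ is continuous by Lemma \ref{simplex}, a contradiction.

\smallskip

\textbf{Case 2:} when $n\geq4$ and there is a positive triple.
Let $x_1,x_2,x_3\in Q$ have mutual inner products $c$.
Since $f$ is not continuous, Lemma \ref{hyperplane} shows that $Q$ spans $\R^n$.
Pick $z\in Q$ outside the span of $x_1,x_2,x_3$.
Two of the numbers $\langle z,x_i\rangle$ coincide, so we may assume that $\langle z,x_1\rangle=\langle z,x_2\rangle=c$.

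Let $L$ be the hyperplane orthogonal to $x_1-x_2$, and let $R$ be the reflection in the hyperplane orthogonal to $x_1+x_2$.
Then $RL=L$, $Rx_1=-x_2$ and $Rx_2=-x_1$.
Every $x\in Q\setminus\{x_1,x_2\}$ satisfies $\langle x,x_1\rangle=\pm\langle x,x_2\rangle$, so it either lies in $L$ or is fixed by $R$.
Comparing \eqref{frame} for $gR$ and for $g$, we obtain
\begin{equation}\label{reflected}
\sum_{x\in Q\cap L}f(gRx)-\sum_{x\in Q\cap L}f(gx)=0\qquad(g\in O(n)).
\end{equation}
We have $x_3\in Q\cap L$ and $Rx_3=x_3-\kappa(x_1+x_2)$, where $\kappa=\frac{2c}{1+c}\in(0,1)$.
Hence $Rx_3\neq\pm z$, and
$$
|\langle Rx_3,z\rangle|=|\pm1-2\kappa|\cdot c\neq c .
$$
Therefore $Rx_3$ is parallel to no vector of $Q$.
Nor is it parallel to $Rx$ for any other $x\in Q$.
So Lemma \ref{hyperplane} applies to \eqref{reflected} with $y_1=Rx_3$, and $f$ is continuous, a contradiction.

\smallskip

\textbf{Case 3:} when $n=3$ and $c\neq\tfrac13$.
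Given four vectors of $Q$, we can make the inner products of the first one with the others equal to $c$.
According to whether none, all, or some but not all of the remaining three inner products are negative, the Gram determinant is
$$
(1-c)^3(1+3c),\qquad(1+c)^3(1-3c)\qquad\text{or}\qquad(1-c^2)(1-5c^2).
$$
None of these vanishes, so $\omega\leq3$.
On the other hand, a colouring of $P(\R^3)$ lifts to a colouring of $S^2$ for the same angle, and so $\chi\geq4$ by \eqref{CV}.

\smallskip

\textbf{Case 4:} when $n=3$ and $c=\tfrac13$.
The Gram matrix of $Q$ has trace $\omega$ and rank at most three.
The Cauchy--Schwarz inequality for its eigenvalues gives $\omega+\tfrac19\omega(\omega-1)\geq\tfrac13\omega^2$, that is, $\omega\leq4$.
The lines through the vertices of a regular tetrahedron inscribed in $S^2$ form a clique, so $\omega=4$.

Take unit vectors $a_1,a_2,a_3$ with mutual inner products $\tfrac13$.
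The unit vector $e=(a_1+a_2+a_3)/\sqrt5$ satisfies $\langle a_i,e\rangle=\sqrt5/3$.
For $i\neq j$ complete $a_i,-a_j$ to an inscribed regular tetrahedron $a_i,-a_j,b,b'$.
The inner products of its vertices with a unit vector have sum $0$, and their squares have sum $\tfrac43$.
Hence $\langle b,e\rangle=-\langle b',e\rangle=\pm\tfrac13$, so neither $[b]$ nor $[b']$ has the colour of $[e]$.
All four colours occur on the tetrahedron, so exactly one of $[a_i]$ and $[a_j]$ has this colour.
This cannot hold for all three pairs $\{i,j\}$.
\end{proof}

We turn to complex spaces, for which we need two lemmas.
The first one says that cliques are non-degenerate for certain angles.

\begin{lem}\label{indep}
Assume that $\alpha\leq\tfrac{\pi}{4}$ or $c<\tfrac1n$.
Let $\{[x_0],\dots,[x_m]\}$ be a clique in $P(\C^n)$, represented by unit vectors with $x_j=cx_0+sw_j$ and $w_j\perp x_0$ $(1\leq j\leq m)$.
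Then $w_1,\dots,w_m$ are linearly independent over $\R$.
\end{lem}

\begin{proof}
If $c<\tfrac1n$, then the Gram matrix of any $n+1$ or fewer of the $x_j$ is strictly diagonally dominant.
So $m+1\leq n$ and the $x_j$ are independent over $\C$, whence so are the $w_j$.

Let $\alpha\leq\tfrac{\pi}{4}$, and put $z_{jk}=\langle w_j,w_k\rangle$, the inner product being linear in its first variable.
The relations $z_{jj}=1$ and $|c^2+s^2z_{jk}|=c$ $(j\neq k)$ give
\begin{equation}\label{gram}
c^2z_{jk}+c^2z_{kj}+s^2|z_{jk}|^2=c^2+\delta_{jk}.
\end{equation}
Suppose that $\sum_j\lambda_jw_j=0$ with $0\neq\lambda\in\R^m$.
Set $\sigma=\sum_j\lambda_j$ and
$$
A_1=\sum_j\lambda_j\,w_j\otimes\overline{w_j},\qquad A_2=\sum_j\lambda_j\,w_j\otimes w_j,\qquad A_3=\sum_j\lambda_j\,w_j\otimes w_j\otimes\overline{w_j}.
$$
We multiply \eqref{gram} by $\lambda_j\lambda_k$, respectively by $\lambda_j\lambda_kz_{jk}$, and sum over $j$ and $k$:
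$$
s^2\|A_1\|^2=c^2\sigma^2+\|\lambda\|^2,\qquad c^2\|A_2\|^2+c^2\|A_1\|^2+s^2\|A_3\|^2=\|\lambda\|^2 .
$$
It follows that
$$
(s^2-c^2)\|A_1\|^2=c^2\sigma^2+c^2\|A_2\|^2+s^2\|A_3\|^2 .
$$
As $s\leq c$, we get $\sigma=0$, $A_2=0$ and $A_3=0$.
In particular, $\sum_j\lambda_jz_{jk}w_j=0$ and $\sum_j\lambda_j|z_{jk}|^2w_j=0$ for every $k$.
Multiplying \eqref{gram} by $\lambda_jw_j$ and summing over $j$ now yields
$$
c^2\sum_j\lambda_j\langle w_k,w_j\rangle w_j=\lambda_kw_k .
$$
So every $w_k$ is an eigenvector, with eigenvalue $\lambda_k$, of one and the same self-adjoint operator.
Since $\sigma=0$ and $\lambda\neq0$, there are $j,k$ with $\lambda_j\neq\lambda_k$.
Then $z_{jk}=0$, which contradicts \eqref{gram}.
\end{proof}

The second lemma is the Frankl--Wilson bound for orthogonal sign vectors \cite{FW,Fr}, transferred to our graph.
We include its well-known polynomial proof, because we need the constant.

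\begin{lem}\label{FW}
If $p$ is an odd prime and $n>4p$, then for every $\alpha\in\left(0,\tfrac{\pi}{2}\right)$ the graph $\Gamma_\alpha$ on $P(\C^n)$ satisfies
$$
\chi\geq b_p:=\frac{2^{4p+1}}{3\binom{4p}{p}}.
$$
\end{lem}

\begin{proof}
Let $Y$ consist of the $2^{4p-2}$ vectors in $\{\pm1\}^{4p}$ with first coordinate $1$ and an even number of negative coordinates.
The map $y\mapsto\big[\sqrt c\oplus\sqrt{(1-c)/(4p)}\;y\big]$ sends orthogonal vectors of $Y$ to lines at angle $\alpha$ in $\C^{4p+1}\subseteq\C^n$.
So $Y$ is a union of $\chi$ sets without orthogonal pairs.
Let $Y_0$ be one of them.

For different $x,y\in Y_0$ the number $\langle x,y\rangle$ is a non-zero multiple of $4$ of modulus less than $4p$, so it is not divisible by $p$.
Hence the function $y\mapsto1-\langle x,y\rangle^{p-1}$, taken modulo $p$, is the indicator function of $x$ on $Y_0$.
It is a linear combination of square-free monomials of degree less than $p$ in $4p-1$ variables.
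Therefore
$$
\#Y_0\leq\sum_{i=0}^{p-1}\binom{4p-1}{i}\leq\frac32\binom{4p-1}{p-1}=\frac38\binom{4p}{p},
$$
where we used that each term of the sum is less than a third of the next one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
Once more, we have to show that $\chi>\omega$.

\smallskip

\textbf{Case 1:} when $\alpha\leq\tfrac{\pi}{4}$ or $c<\tfrac1n$.
Take a clique $\{[x_0],\dots,[x_m]\}$ of size $\omega$, written as in Lemma \ref{indep}, and consider the smooth map
$$
\Psi\colon P(\C^n)\to\R^m,\qquad\Psi([x])=\left(|\langle x,x_j\rangle|^2\right)_{j=1}^m\quad(\|x\|=1).
$$
In the chart $w\mapsto[x_0+w]$, $w\perp x_0$, its derivative at $[x_0]$ is $w\mapsto\left(2cs\operatorname{Re}\langle w,w_j\rangle\right)_{j=1}^m$.
By Lemma \ref{indep} this is surjective.
Suppose that $[x_0]$ is the only preimage of $(c^2,\dots,c^2)$.
Then this point is a regular value with a one-point fibre, so $m=2n-2$ and $\Psi$ has degree $1$ modulo $2$ (see \cite[\S\S2 and 4]{Mi}).
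But $\Psi$ is not surjective, so its degree is $0$.

Hence some line $[x_0']\neq[x_0]$ is also adjacent to $[x_1],\dots,[x_m]$.
In a colouring with $\omega$ values, $[gx_0]$ and $[gx_0']$ would have the same colour for every $g\in U(n)$.
By Lemma \ref{triangle}(ii), applied with $t=\measuredangle([x_0],[x_0'])$, the colouring would be constant, which is absurd.

\smallskip

\textbf{Case 2:} when $n\geq53$.
The orthogonal projections onto the lines of a clique are linearly independent, because their Gram matrix has entries $1$ on the diagonal and $c^2$ elsewhere.
This gives Gerzon's bound $\omega\leq n^2$.

Let $p\geq13$ be the largest prime with $4p<n$.
If $p=13$, then $n\leq68$, and $\binom{52}{13}=635013559600$ gives $b_{13}>4728>68^2$.
If $p\geq17$, then $n<8p$ by Bertrand's postulate.
Defining $b_k$ by the same formula for all positive integers $k$, we have
$$
\frac{b_{k+1}}{b_k}=4\cdot\frac{(3k+1)(3k+2)(3k+3)}{(4k+1)(4k+2)(4k+3)}>\frac{27}{16}.
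$$
Thus $b_{17}>8\cdot4728>(8\cdot17)^2$, and $b_k>(8k)^2$ follows for all $k\geq17$ by induction.
In both cases Lemma \ref{FW} gives $\chi\geq b_p>n^2\geq\omega$.
\end{proof}

It remains to deal with measurable maps.
We use the equality case of the eigenvalue bound for measurable colourings (compare \cite{BNOV}).
For finite graphs, the idea of controlling homomorphisms through optimal vector colourings appears in \cite{GRRSV}.

\begin{proof}[Proof of Theorem \ref{meas}]
By Theorem \ref{sphere} we may assume that $X$ is a projective space, or that $X=S^2$ and $c=-\tfrac13$.
Let $\phi\in\E$ be measurable.

\smallskip

\textbf{Step 1:} $\phi$ agrees almost everywhere with a continuous element of $\E$.
Applying \eqref{expansion} to the indicator function of a ball of diameter less than $\alpha$, we see that $Z_j(\alpha)<0$ for some $j$.
By \eqref{decay}, the minimum $\lambda=\min_jZ_j(\alpha)<0$ exists and is attained on a finite set $\Lambda$ of indices.

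There is a $k\in\Lambda$ for which $\iota:=\iota_k$ is injective.
Indeed, in a projective space any $k\in\Lambda$ will do.
If $\iota_k$ identified two points at distance $t>0$, then we would have $Z_k(t)=1$, and $\iota_k$ would be constant by Lemma \ref{triangle}(ii), although $Z_k(\alpha)<0$.
On $S^2$ the vertices $x_i$ of an inscribed regular tetrahedron give $4+12Z_j(\alpha)=\|\sum_i\iota_j(x_i)\|^2\geq0$ for all $j$.
As $Z_1=\cos$, we may take $k=1$.

The function $h=\iota\circ\phi$ has values of norm one, and $\langle h(x),h(y)\rangle=\lambda$ whenever $x\sim y$.
So \eqref{expansion} gives $\sum_j(Z_j(\alpha)-\lambda)\|h_j\|^2=0$.
Thus $h$ agrees almost everywhere with an element $\widetilde h$ of the finite-dimensional space
$$
\mathcal V=\Big(\bigoplus_{j\in\Lambda}H_j\Big)\otimes H_k
$$
of continuous $H_k$-valued functions.
The values of $\widetilde h$ lie in the compact set $\iota(X)$, and $\widetilde\phi=\iota^{-1}\circ\widetilde h$ is continuous and equals $\phi$ almost everywhere.
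If $x\sim y$, then $\widetilde\phi(gx)\sim\widetilde\phi(gy)$ holds for almost all $g$, and by continuity for all $g$.
Hence $\widetilde\phi\in\E$.

\smallskip

\textbf{Step 2:} $\widetilde\phi$ is a bijective isometry.
Let $\E_0$ be the semigroup of continuous elements of $\E$.
By Step 1, the functions $\iota\circ\theta$ $(\theta\in\E_0)$ form a bounded subset of $\mathcal V$, so $\E_0$ is equicontinuous.
As $\E_0$ contains the maps induced by $G$, the formula
$$
M(d(x,y))=\sup_{\theta\in\E_0}d(\theta(x),\theta(y))
$$
defines a continuous function $M\colon[0,D]\to[0,D]$ with $M(0)=0$ and $M(t)\geq t$.
The semigroup property gives $M(d(\theta(x),\theta(y)))\leq M(d(x,y))$ for $\theta\in\E_0$, and by continuity $M\circ M=M$.
Since $M$ is surjective by the intermediate value theorem, it is the identity.
So $\widetilde\phi$ does not increase distances.

If $d(x,y)\leq\alpha$, choose $z\sim x$ with $d(y,z)=\alpha-d(x,y)$.
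Then
$$
d(\widetilde\phi(x),\widetilde\phi(y))\geq\alpha-d(\widetilde\phi(y),\widetilde\phi(z))\geq d(x,y).
$$
Hence $\widetilde\phi$ preserves the angle $\min(\alpha,\tfrac{\pi}{4})$, and one of Theorems \ref{real}, \ref{sphere} and \ref{complex} applies.

\smallskip

\textbf{Step 3:} $\phi=\widetilde\phi$ everywhere.
After composing with $\widetilde\phi^{-1}$, we may assume that $\phi$ is the identity outside a Borel null set $A$.
For $y\in X$ let $\sigma_y$ be the probability measure on the neighbours of $y$ which is invariant under the stabilizer of $y$ in $G$.
We observe that if $\phi$ fixes $\sigma_y$-almost every point, then it fixes $y$.
Indeed, $\phi(y)$ is then adjacent to a dense set of neighbours of $y$, hence to all of them.
By Lemma \ref{triangle} this means $J(\alpha,d(y,\phi(y)))=\{\alpha\}$, which forces $\phi(y)=y$.

Fix $x\in X$.
Choose $y$ at random according to $\sigma_x$, and then $z$ according to $\sigma_y$.
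The number $\cos d(x,z)$ is distributed as $c^2+s^2\langle w,w'\rangle$, or as its modulus in the projective case, where $w,w'$ are independent uniformly distributed unit vectors of $\K^{n-1}$.
As $n\geq3$, it has a density.
Moreover, the law of $z$ is invariant under the stabilizer of $x$, and $d(x,\cdot)$ has a positive density on $(0,D)$ under $\mu$.
So the law of $z$ is absolutely continuous with respect to $\mu$, and therefore $\sigma_y(A)=0$ for $\sigma_x$-almost every $y$.
By our observation $\phi$ fixes all these points $y$, and by the same observation it fixes $x$.
\end{proof}

\end{document}
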